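# Reliable computation in real time without a global clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gács and Reif showed that Toom's rule turns any one-dimensional cellular automaton into a three-dimensional one that computes reliably, without slowdown, while its cells fail at a constant rate. Their construction requires all cells to update simultaneously. The known reliable automata that avoid this assumption rest on hierarchies of self-simulations. We remove the global clock from the Gács–Reif theorem. For every $d$-dimensional cellular automaton we give an explicit finite-state, finite-range rule in dimension $d+2$, applied at independent Poisson times. It simulates the given automaton with constant slowdown even when an adversary controls a small random fraction of the updates. On finite arrays the redundancy is the square of the logarithm of the size of the computation, as in the synchronous theorem of Berman and Simon. On the infinite lattice the same rule computes forever along a moving front.

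## 1. Introduction

A noisy cellular automaton is an array of identical finite machines, each of which occasionally makes a wrong transition. Whether such an array can carry out arbitrarily long computations is the spatially homogeneous form of von Neumann's problem of computing with unreliable components [14]. Given a deterministic automaton $F$, one looks for a noisy automaton that reproduces the trajectories of $F$, with an error threshold independent of the size of the computation. The costs are the *redundancy*, or number of cells per simulated cell, and the *slowdown*, or time per simulated step. A simulation with constant slowdown is said to run in *real time*.

In discrete time there is a very short solution. Toom [13] proved that the rule
$$
X_{t+1}(x,y)=\operatorname{maj}\big(X_t(x,y),\,X_t(x+1,y),\,X_t(x,y+1)\big)
$$
remembers a bit under weak noise. Gács and Reif [8] stored each cell of a one-dimensional automaton $F$ in a plane, and alternated Toom's rule within the planes with $F$ across them. Berman and Simon [1] showed that planes of side $O(\log KT)$ suffice for $K$ cells and $T$ steps; see also [7].

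In continuous time, where cells update at independent random times, memory is understood much better than computation. Gray [10] proved that Toom's rule remains stable, and Chakraborty and Lee [2] recently did the same for a squeezing code of Lake and Ro [11]. Reliable asynchronous computers were constructed by Wang [15] in two dimensions and by Gács [6] in one. A quantum construction is due to Dünnweber, Styliaris, and Trivedi [4]. All three are hierarchical, and to our knowledge no real-time simulation has been obtained in any dimension. Gács [6] lists asynchronous computation among the problems for which Toom's technique offers little help. Cook, Gács, and Winfree [3] took up the problem of an asynchronous counterpart of the Gács–Reif automaton.

The obstacle is that the synchronization must itself withstand the noise. Without faults, each cell can keep a counter modulo 3 and wait for any neighbor that is behind [12, 1]. Faults can make these counters wind around a loop, after which they no longer describe a consistent time. The rule of [3] resolves localized inconsistencies of this kind, but we know of no proof that it resists persistent noise. Moreover, a cell may have to wait for a very long time, and its data must be protected meanwhile.

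We give a non-hierarchical asynchronous automaton with the dimension, the order of redundancy, and the constant slowdown of the synchronous one. Each plane carries registers that are corrected continuously, and a cyclic wave that opens and closes the gates between them. The main task is to show that this wave does not gradually smear out over its whole cycle. We follow the wave with a second field, which is already on throughout the plane by the time any part of the wave has made substantial progress. The proof traces a 1 of the first field and a 0 of the second backward in time and steers them into a collision.

Several ingredients are borrowed. The two clock fields are anisotropic variants of squeezing rules [11]. The passage to space-time blocks follows [10, 2], and Lemma 3.3 adapts Toom's spanning argument, in the form given in [1, 7], to extended faults. We unroll the cyclic phase into a nondecreasing integer, as is done for counters modulo 3 and for excitable media [3, 9].

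## 2. Statements of results

Let $F$ be a cellular automaton on $\mathbb Z_K^d$ with finite alphabet $\Sigma$ and neighborhood $U=\{-1,0,1\}^d$, and write $\xi_j=F^j\xi_0$. The simulating array is $\mathbb Z_K^d\times\mathbb Z_n\times\mathbb Z_n$, with sites $v=(z,x,y)$. The sites with a given $z$ form *plane $z$*. Let $e,f,g$ be the unit vectors in the directions $x,y,z_1$. We regard $U$ as a set of vectors in the $z$-directions, and we let $F$ act along these directions. Distances are in the sup norm unless stated otherwise.

Each site is updated at the times of its own rate-one Poisson process. Each update is independently *faulty* with probability at most $\varepsilon$. At a faulty update, an adversary who knows all past and future randomness writes any state at that site. Writing a uniformly random state, for example, gives an interacting particle system with positive rates. At all other updates the site follows the rule below.

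The rule has two parameters, an integer $\rho$ and an even integer $p$. Put $q=4p$. A site holds a *marker* bit $M$, *clock* bits $W_k,S_k$ for each *stage* $k\in\mathbb Z_q$, and *data* $A,B,D\in\Sigma$. Let $\operatorname{vote}(a,a',a'')$ be $a'$ if $a'=a''$, and $a$ otherwise. Set
$$
I_k(v)=\begin{cases}\bigwedge_{u\in U}W_k(v-e+u)&\text{if }M(v)=0,\\[2pt] S_k(v-e)\vee\bigwedge_{u\in U}W_{k-1}(v-e+u)&\text{if }M(v)=1.\end{cases}
$$
An update at $v$ makes the following assignments simultaneously:
$$
\begin{aligned}
M(v)&\leftarrow \operatorname{vote}\big(M(v),M(v+f),M(v+g)\big),\\
W_k(v)&\leftarrow \neg S_{k+7}(v)\wedge\bigwedge_{|j|\le1}(W_k\vee I_k)(v+3j\rho f),\\
S_k(v)&\leftarrow \neg S_{k+7}(v)\wedge\Big[\bigvee_{|i|,|j|\le2\rho}W_k(v+ie+jf)\ \vee\bigvee_{|i|\le1}\ \bigwedge_{j=\pm1}S_k(v+i\rho e+jf)\Big],\\
X(v)&\leftarrow \operatorname{vote}\big(X(v),X'(v-e),X'(v-e+f)\big),\qquad X\in\{A,B,D\}.
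\end{aligned}
$$
The source $X'$ in the last line depends on the state of $v$. The *gate of $A$* is open at $v$ if $S_k(v)=1$ for some $k\in[3p,4p]$. The *gate of $B$* is open if $S_k(v)=1$ for some $k\in[p,2p]$. Then:

- $A'=B$ if $M(v)=1$ and the gate of $A$ is open, and $A'=A$ otherwise.
- $B'=D$ if $M(v)=1$ and the gate of $B$ is open, and $B'=B$ otherwise.
- $D'=FA$ if $M(v)=1$, and $D'=FD$ otherwise.

The *output* of $v$ is $A(v)$ if $S_k(v)=1$ for some $k\in[p/2,5p/2]$, and $B(v)$ otherwise. The initial state is
$$
A=B=D=\xi_0(z),\qquad M=\mathbf 1(x=0),\qquad W_k=0,\qquad S_k=\mathbf 1(k\in\{-4,\dots,0\}).\tag{2.1}
$$

Informally, $D$ computes $n$ steps of $F$ from $A$ as $x$ runs around the torus. The result is stored in $B$ and later copied to $A$. The wave $W_k$ travels once around the torus and starts $W_{k+1}$. The bit $S_k$ records its passage, and stage $k+7$ erases stage $k$.

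Our main result is the following.

**Theorem 1.** *For every $d\ge1$ there are $\rho$ and $p$ with the following property. For every $\gamma>0$ there are $\varepsilon,c,C>0$ and an integer $b$ such that the following holds for all $F$ and $\xi_0$, all multiples $n\ge C$ of $b$, all $K\ge n$, and all $T\ge1$.*

*Outside an event of probability at most $K^dTe^{-cn}$, and whatever the adversary does, there are integers $r=r(z,t)$, starting at $0$ and increasing in $t$ by unit jumps, such that for all $z$ and all $t\le T$:*

(i) *$r(z,t)\ge\lfloor t/(Cn)\rfloor$.*

(ii) *At time $t$, all but a fraction $\gamma$ of the sites of plane $z$ have output $\xi_{rn}(z)$ or $\xi_{(r+1)n}(z)$.*

(iii) *If $r(z,\cdot)$ took its current value less than $cn$ time units before $t$, then these sites all have output $\xi_{rn}(z)$.*

Taking $T$ of order $J+n$ gives the asynchronous form of the theorem of Berman and Simon.

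**Corollary 2.** *For $J\ge1$ and $0<\zeta<1/2$ there is $n=O(\log(KJ/\zeta))$ such that, if $K\ge n$, then with probability at least $1-\zeta$ every plane $z$ displays $\xi_n(z),\xi_{2n}(z),\dots$ in order, up to step $J$, within time $O(J+n)$.*

The redundancy is thus $O(\log^2(KJ/\zeta))$, and the rule does not depend on $K$, $J$, or $n$. If $K<n$, one first repeats $\xi_0$ periodically. On the infinite lattice, the same rule computes forever at linear speed.

**Theorem 3.** *Run the rule on $\mathbb Z^{d+2}$ from (2.1), with $\xi_0\in\Sigma^{\mathbb Z^d}$. For every $\gamma>0$ there are $\varepsilon,C>0$ such that the following holds for every site $(z,x,y)$ with $x\ge0$ and every $t\ge C(x+1)$. With probability at least $1-\gamma$, whatever the adversary does, $D(z,x,y)=\xi_{x+1}(z)$ at time $t$.*

**Remark 4.** There are three differences from the synchronous construction. The encoding contains one marked hyperplane in addition to the repetition code. A finite array displays every $n$-th configuration. In the infinite array, successive configurations appear at successive positions. We have not tried to make the constants reasonable.

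Section 3 reduces the randomness to a single event on which backward paths can be steered. Section 4 analyzes the clock, and Section 5 treats the data and proves both theorems. Section 6 lists some questions.

## 3. Steering backward paths

We lift the process periodically to $\mathbb Z^{d+2}$. A *backward path* with steps in a set $\mathcal S$ runs down in time. Whenever it meets an update of its current site, it makes a step from $\mathcal S$.

**Lemma 3.1.** *For every $\nu$ there is an integer $h(\nu)$ with the following property. Let $|\mathcal S|\le\nu$, and divide a time interval of length $\tau=mh(\nu)$ into $m$ equal parts. With probability at least $1-2e^{-m}$, every backward path from a given site across this interval meets at most $8\nu\tau$ updates, and meets an update in at least $9/10$ of the parts.*

*Proof.* Write $h=h(\nu)$. For a fixed sequence of steps, the updates met form a rate-one Poisson process. So the probability that some path meets $J=8\nu\tau$ updates is at most $(\nu\tau)^J/J!\le e^{-J}$.

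For a path with at most $J$ updates, its positions on entering the $m$ parts are determined by the number of steps of each kind in each part. There are at most $\binom{J+\nu m}{\nu m}\le(9eh)^{\nu m}$ possibilities. For each of them, the probability that at least $m/10$ of these sites have no update in the corresponding part is at most $2^me^{-hm/10}$. The product is at most $e^{-m}$ for large $h$. $\square$

We now fix the constants. Let $h=h(12)$ and $\rho=10^4h$, and put
$$
\mathcal S_0=\{3j\rho f-ie:|j|\le1,\ i=0,1\}\cup\{i\rho e\pm f:|i|\le1\},\qquad \mathcal S_1=\{-3\rho,\dots,3\rho\}^{d+2}.
$$
Thus $|\mathcal S_0|=12$, and an update at $v$ reads only $v+\mathcal S_1$. Let
$$
\kappa=4h\cdot h(|\mathcal S_1|),\qquad R=24\rho\kappa|\mathcal S_1|+2,\qquad p=100R.
$$
These depend only on $d$. For a large even integer $b$ to be chosen below, and a large multiple $n$ of $b$, put
$$
\tau=\kappa b,\qquad N=\lfloor n/(8Rb)\rfloor,\qquad N_1=2n/b,\qquad H=\lfloor T/\tau\rfloor+1 .
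$$

Divide space into cubic *blocks* of side $b$. *Epoch $s$* is the time $s\tau$, and *window $s$* is $[(s-1)\tau,s\tau]$. A *cell* is a block together with a window, so the cells form a copy of $\mathbb Z^{d+3}$. A cell with $1\le s\le H$ is *bad* if, in its window, one of the following happens:

- the conclusion of Lemma 3.1 fails for $\mathcal S_0$ or $\mathcal S_1$ at some site of its block;
- there is a faulty update within distance $Rb$ of its block.

Badness depends only on the updates in the window within distance $Rb$ of the block. Its probability can be made arbitrarily small by choosing first $b$ and then $\varepsilon$.

If a cell is not bad, every backward path from its block across its window meets at least $3b$ updates, none of them faulty, and stays within distance $Rb$ of its start. If its steps lie in $\mathcal S_0$, it meets at most $100\tau$ updates. Since $0\in\mathcal S_1$, a path started in the middle of the window also avoids faults and obeys the distance bound.

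We use four *patterns*, each a list of pairs $(\ell_j,\alpha_j)$ consisting of a linear form in the spatial coordinates and an integer:
$$
\begin{aligned}
\mathsf M&:\ (-y,0),\ (-z_1,0),\ (y+z_1,1); &\qquad \mathsf 1&:\ (y,1),\ (-y,1);\\
\mathsf D&:\ (-y,0),\ (x+y,-1),\ (-x,2); &\qquad \mathsf 0&:\ (x,0),\ (-x,1).
\end{aligned}
$$
In each pattern $\sum\ell_j=0$ and $\sum\alpha_j\ge1$. A cell $\omega'$ is a *$j$-th excuse* for $\omega$ if it lies in the preceding window, within distance $R$ of $\omega$, and $\ell_j(\omega')\ge\ell_j(\omega)+\alpha_j$. The *closure* $\langle E\rangle$ of a set of cells is the smallest $Z\supseteq E$ that contains every cell having a $j$-th excuse in $Z$ for each $j$.

Let $E^+$ be the $2R$-neighborhood of $E$, and let $\mathcal B$ be the set of bad cells. Define the increasing sequence
$$
Z_{\mathsf M}=\langle\mathcal B\rangle_{\mathsf M},\qquad Z_{\mathsf 1}=\langle Z_{\mathsf M}^+\rangle_{\mathsf 1},\qquad Z_{\mathsf 0}=\langle Z_{\mathsf 1}^+\rangle_{\mathsf 0},\qquad Z_{\mathsf D}=\langle Z_{\mathsf 0}^+\rangle_{\mathsf D}.
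$$
A cell is *free* if it is not in $Z_{\mathsf D}^+$. These sets do not depend on the adversary. They are invariant under translation by $n$ sites in the $x$ and $y$ directions.

A *thin path* is a sequence of cells in which consecutive cells are within distance $R$ and one fixed coordinate is strictly monotone. Cells at distance 1 are adjacent, and connected sets are always finite. The *density* of a set is its fraction of bad cells.

**Proposition 3.2.** *Let $\eta=\min(\gamma,1/(2\rho))$. There is $\delta=\delta(\eta,R)>0$ with the following properties, where $\mathcal G$ is the event that every connected set of at least $N$ cells has density less than $\delta$.*

(i) *On $\mathcal G$, a thin path in which more than a fraction $\eta$ of the cells are not free lies in a connected set of density at least $\delta$. In particular, it has fewer than $N$ cells.*

(ii) *One can choose $b$ and $\varepsilon$ so that, for all large $n$, $\mathbb P(\mathcal G^c)\le K^dTe^{-cn}$, and a given cell lies in a connected set of at most $N$ cells and density at least $\delta$ with probability at most $\gamma$.*

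Call a connected set *$L$-dense* if its density is at least $1/L$, and let $\Omega_L$ be the union of all such sets. Suppose that their sizes are bounded. Choosing greedily in order of decreasing size, we obtain disjoint $L$-dense sets $Y_i$ such that every $L$-dense set meets some $Y_i$ at least as large as itself. Fix $a_i\in Y_i$. Then
$$
\Omega_L\subseteq\bigcup_i\operatorname{Ball}(a_i,2|Y_i|).\tag{3.1}
$$

**Lemma 3.3.** *Let $\beta=300R^3$. If the $L$-dense sets have bounded size, then $\langle\Omega_L^+\rangle\subseteq\Omega_{\beta L}$ for each pattern.*

*Proof.* Put $r_i=4R|Y_i|$, so that the balls $\operatorname{Ball}(a_i,r_i)$ cover $\Omega_L^+$. Let $Q_i$ be the spatial cube of radius $3Rr_i$ around the block of $a_i$, placed $r_i$ windows before $a_i$. A cell belongs to a closure if all cells within distance $R$ in the preceding window do. Hence $\operatorname{Ball}(a_i,r_i)\subseteq\langle Q_i\rangle$, and it suffices to treat $Z=\langle\bigcup Q_i\rangle$. The time coordinate is bounded below on $Z$.

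Assign each cell of $\bigcup Q_i$ to one cube containing it. The cells assigned to $Q_i$ form the *source class* $i$. For every other $\omega\in Z$, fix a $j$-th excuse $E_j(\omega)\in Z$ for each $j$. Divide these cells into classes by induction on time, taking the transitive closure of the relation "have fixed excuses in a common class". The classes containing the fixed excuses of a class are its *children*. Each class is a child of at most one class.

We claim the following. For each class and each choice of *poles* $\omega_j$ in it, one for each $j$, there are a set $J$ of source classes descending from it (or equal to it) and a connected set $\Gamma$, containing the poles and $Y_i$ for $i\in J$, such that
$$
|\Gamma|+3R\sum_j\ell_j(\omega_j)+38R^2\le\beta\sum_{i\in J}|Y_i|.\tag{3.2}
$$

For source class $i$, join the poles to $a_i$ by geodesics and add $Y_i$. The poles are within $12R^2|Y_i|$ of $a_i$. So $|\Gamma|\le37R^2|Y_i|$ and $\sum\ell_j(\omega_j)=\sum\ell_j(\omega_j-a_i)\le72R^2|Y_i|$, which gives (3.2).

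For any other class, join two children by an edge if they contain fixed excuses of one cell, and regard two such excuses as the endpoints of the edge. The endpoints are within distance $2R$. By the definition of a class, this graph is connected. Take a minimal subtree containing the classes of the cells $\omega_j'=E_j(\omega_j)$, and let it have $m$ edges. In each of its $m+1$ classes, let the $j$-th pole be $\omega_j'$ if the class contains $\omega_j'$. Otherwise let it be the endpoint in that class of the edge leading toward $\omega_j'$.

For each $j$, every edge supplies exactly one $j$-th pole. Since $\sum\ell_j=0$, the poles supplied by one edge contribute at least $-12R$ to the sum of the forms. Hence
$$
\sum_{\text{classes}}\sum_j\ell_j(j\text{-th pole})\ge\sum_j\ell_j(\omega_j')-12Rm\ge\sum_j\ell_j(\omega_j)+1-12Rm .
$$
By minimality, every edge separates two of the $\omega_j'$, so both of its endpoints are poles.

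Apply (3.2) inductively to the $m+1$ classes. Their sets $J$ are disjoint. Let $\Gamma$ be the union of their connected sets, of geodesics along the $m$ edges, and of geodesics from $\omega_j'$ to $\omega_j$. It is connected, and the geodesics add at most $2Rm+3R$ cells. On summing, the left side of (3.2) is at most
$$
\beta\sum_{i\in J}|Y_i|+(2Rm+3R)+3R(12Rm-1)-38R^2m\le\beta\sum_{i\in J}|Y_i| ,
$$
which proves the claim.

Finally, take all poles equal to a given $\omega\in Z$. Then $\sum\ell_j(\omega)=0$. Since the $Y_i$ are disjoint, $\Gamma$ is $\beta L$-dense. $\square$

**Proof of Proposition 3.2.** Let $L=\beta^5$ and $1/\delta=L(5R/\eta+3)$. On $\mathcal G$, the $L$-dense sets have fewer than $N$ cells. Since $\mathcal B\subseteq\Omega_1$, five applications of Lemma 3.3 give $Z_{\mathsf D}^+\subseteq\Omega_L$.

Suppose a thin path of $m$ cells has more than $\eta m$ cells in $\Omega_L$. Let $w=\sum|Y_i|$, summed over the balls in (3.1) that meet the path. Each ball contains at most $5|Y_i|$ cells of the path, so $w\ge\eta m/5$. Join consecutive cells of the path by geodesics, and join these $Y_i$ to the path. We get a connected set with at most $Rm+3w\le(5R/\eta+3)w$ cells, of which at least $w/L$ are bad. This proves (i).

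For (ii), recall that a tree with at least $m$ edges splits into edge-disjoint subtrees with between $m$ and $3m$ edges each. So if $\mathcal G$ fails, some connected set with between $N/4$ and $N$ cells has density at least $\delta/2$.

A connected set of $m\le N$ cells projects injectively to the torus, together with the sites that determine its badness. Among any $\delta m/2$ of its cells, at least $\delta m/C_1$ are therefore independent, where $C_1=C_1(d)$. At most $C_0^m$ connected sets of size $m$ contain a given cell, where $C_0=C_0(d)$. If $\pi$ bounds the probability that a cell is bad, then one of these sets has density at least $\delta/2$ with probability at most $(2C_0\pi^{\delta/C_1})^m$. Up to periodicity, at most $K^dn^2H$ cells can be bad. Both bounds follow on taking $\pi$ small. $\blacksquare$

From now on we work on $\mathcal G$ and fix the choices of the adversary. The remaining analysis of the finite array is deterministic.

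A *token* is a field at a site and time that has a specified kind of value. An $\mathsf M$-token is a wrong marker. A $\mathsf 1$-token or $\mathsf 0$-token is a clock bit with that value. The $\mathsf D$-tokens are wrong data, defined in Section 5. We *trace* a token backward by moving it, at each non-faulty update it meets, to a token among the inputs of that update. Some of the choices are ours, and the others are dictated by the configuration.

The cell of a token at epoch $s$ consists of its block and window $s$. The token is *safe* if this cell lies outside the set $Z$ of its type. For each type we will check that a safe token can be traced through its window, for each $j$, to an ancestor whose cell is a $j$-th excuse. We then say that its pattern *is available*. In that case:

- at least one of these ancestors is safe, by the definition of closure;
- if the cell of the token is free, then every ancestor is safe.

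We can therefore *steer* a safe token. In a window where its cell is free we use whichever moves we prefer, and in any other window we pass to a safe ancestor. The cells visited form a thin path. By Proposition 3.2, among any $m\ge N$ consecutive windows, at most $\eta m$ are not free.

We begin with the marker. The value of $\operatorname{vote}$ differs from a given target only if at least two of its three arguments do. So a wrong marker can be traced while always avoiding any one chosen step among $0,f,g$. Avoiding $f$ keeps $y$ fixed, avoiding $g$ keeps $z_1$ fixed, and avoiding $0$ increases $y+z_1$ by at least $3b$. Thus pattern $\mathsf M$ is available. There are no wrong markers at time $0$, so there is never a safe $\mathsf M$-token.

Say that something holds *around* a cell $\omega$ if it holds throughout its window, at all sites within $R$ blocks of its block. Then
$$
\text{if }\omega\notin Z_{\mathsf 1},\text{ all markers around }\omega\text{ are correct.}\tag{3.3}
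$$
Indeed, a wrong marker would trace back to an $\mathsf M$-token at the preceding epoch whose cell is within $2R$ of $\omega$. That token would be safe.

## 4. On the clock

Call $S_k$ *solid* in plane $z$ at epoch $s$ if it carries no safe $\mathsf 0$-token there. Define the integer *phase* $\sigma_s(z)$ by $\sigma_0(z)=0$ and
$$
\sigma_s(z)=\sigma_{s-1}(z)+\mathbf 1\big(S_{\sigma_{s-1}(z)+1}\text{ is solid in plane }z\text{ at epoch }s\big).
$$
Planes $z,z'$ are *near* if $\|z-z'\|\le n/2$. We represent the stage of a $\mathsf 1$-token by an integer within $q/2$ of the phase of its plane.

**Proposition 4.1.** *For all $s\le H$ and all $z$:*

(a) *$|\sigma_s(z)-\sigma_s(z')|\le1$ for all $z'$ near $z$.*

(b) *If plane $z$ has a safe $\mathsf 1$-token of stage $k$ at epoch $s$, then $k\ge\sigma_s(z)-7$, and $\sigma_s(z')\ge k-1$ for all $z'$ near $z$.*

(c) *$S_k$ is solid in plane $z$ at epoch $s$ for $\sigma_s(z)-4\le k\le\sigma_s(z)$.*

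(d) *If $s\ge1$ and $\sigma_s(z)>\sigma_{s-1}(z)$, then $s>N$ and $\sigma_{s-N}(z)=\sigma_{s-1}(z)$.*

We first list the moves of the clock tokens. A $\mathsf 1$-token moves as follows.

- From $W_k(v)$, we choose $j$ and put $w=v+3j\rho f$. The token either goes to $W_k(w)$ or makes a *left step*. If $M(w)=0$, a left step leads to $W_k(w-e+u)$. If $M(w)=1$, it leads to $S_k(w-e)$ or to $W_{k-1}(w-e+u)$. We choose $u\in U$, and we take $u=0$ unless stated otherwise.
- From $S_k(v)$, the token goes to some $W_k(v+ie+jf)$ with $|i|,|j|\le2\rho$, or to some $S_k(v+i\rho e+jf)$, where we choose $j=\pm1$.

Suppose we always choose $j=1$. A move from $S$ to $W$ lowers $y$ by at most $2\rho$, and the next move raises it by $3\rho$. All other moves raise $y$. So $y$ increases by at least $3b-2\rho-1\ge b$ over the window. By symmetry, pattern $\mathsf 1$ is available, for any choice of the vectors $u$.

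We measure $x$ in $[0,n)$. By (3.3), a safe token on $W$ stays on the same field until it reaches $x=0$. Hence the stage drops at most once in a window. If it does drop, the ancestor is on $W$ with $x\ge n-Rb\ge7n/8$.

Now suppose that Proposition 4.1 holds at epoch $s-1$. Let $\omega$ be a cell of window $s$, and write $\sigma=\sigma_{s-1}(z)$. Tracing as in the proof of (3.3) and using (b), we get
$$
\text{if }\omega\notin Z_{\mathsf 0},\text{ then }S_k=0\text{ in plane }z\text{ around }\omega\text{ unless }k\in[\sigma-7,\sigma+2]\bmod q.\tag{4.1}
$$
So a safe $\mathsf 0$-token of stage $k\in[\sigma-4,\sigma+2]$ finds $S_{k+7}=0$ at its updates. It then has the following moves.

- From $S_k(v)$, we choose $i\in\{-1,0,1\}$ and the token goes to one of $S_k(v+i\rho e\pm f)$. Alternatively, we may move it to any $W_k(v+ie+jf)$ with $|i|,|j|\le2\rho$.
- From $W_k(v)$, the configuration dictates a site $w=v+3j\rho f$ with $W_k(w)=I_k(w)=0$. We may move to $W_k(w)$ or make a left step. If $M(w)=0$, a left step leads to some $W_k(w-e+u)$. If $M(w)=1$, we choose between $S_k(w-e)$ and some $W_{k-1}(w-e+u)$.

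We can keep $x$ fixed, or decrease it at every update. So pattern $\mathsf 0$ is available, and a token on $S_k$ need not leave $S_k$ or its plane. Tracing once more and using (c), we get
$$
\text{if }\omega\notin Z_{\mathsf D},\text{ then }S_\sigma=1\text{ in plane }z\text{ around }\omega.\tag{4.2}
$$

The next lemma is the central step. It says that no part of wave $k$ can travel far before $S_k$ has become solid.

**Lemma 4.2.** *Assume Proposition 4.1 at all epochs up to $s$. Suppose that plane $z$ has a safe $\mathsf 1$-token on $W_k$ at epoch $s$, in column $x\in[0,n)$.*

(i) *If $x>n/4$, then $\sigma_s(z)\ge k$.*

(ii) *If $x\ge7n/8$, then $\sigma_s(z')\ge k$ for all $z'$ near $z$.*

*Proof.* By (a), the phase of the plane of a traced token changes by at most 2 per window. So (b) continues to apply to its safe ancestors on $W_k$ with the same integer $k$. Such an ancestor cannot exist at time $0$, by (2.1).

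(i) Suppose $\sigma_s(z)<k$. By (b), the phase of plane $z$ equals $k-1$ for as long as we trace the token on $W_k$ in that plane. In particular $\sigma_{s-1}(z)=\sigma_s(z)=k-1$, so $S_k$ is not solid at epoch $s$. Take a safe $\mathsf 0$-token on $S_k$ in plane $z$. Let $\Delta_x,\Delta_y$ be the absolute differences between the coordinates of the two tokens. By periodicity we may assume that $\Delta=\Delta_x+\Delta_y\le n$.

We trace both tokens within plane $z$ for $m=\lfloor n/(400\tau)\rfloor\ge N$ windows, keeping the $\mathsf 0$-token on $S_k$. All steps lie in $\mathcal S_0$, so each token meets at most $100\tau$ updates per window. The $\mathsf 1$-token thus moves left by at most $n/4$ and stays on $W_k$.

In a window where both cells are free, we use the following moves.

- The $\mathsf 1$-token jumps $3\rho$ vertically toward the other token if $\Delta_y>2\rho$, and takes $j=0$ otherwise.
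- The $\mathsf 0$-token jumps $\rho$ horizontally toward the other token if $\Delta_x>2\rho$, and takes $i=0$ otherwise.

If both meet the same update, the $\mathsf 1$-token moves first. Each jump decreases $\Delta$ by at least $\rho$. The dictated part of each move increases $\Delta$ by at most 1.

Suppose a move of the $\mathsf 1$-token is immediately followed by a move of the $\mathsf 0$-token. Then one of these moves is a jump. Otherwise $\Delta_x,\Delta_y\le2\rho$ at the second update, so that update reads the 1 of $W_k$ and writes $S_k=1$, which is impossible.

Divide the window into $\tau/(2h)$ pairs of consecutive intervals of length $h$. Since neither cell is bad, in at least $3\tau/(10h)$ pairs both tokens meet an update in both intervals. Each such pair contains a jump. So over the window, $\Delta$ decreases by at least
$$
\frac{3\rho\tau}{10h}-200\tau=2800\tau .
$$

In each of the other windows we pass to safe ancestors, and $\Delta$ increases by at most $500\rho\tau$. There are at most $2\eta m\le m/\rho$ such windows. In total, $\Delta$ decreases by at least $2000\tau m>n$, a contradiction.

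(ii) Trace the token through safe ancestors, choosing $u$ at each left step so as to approach $z'$ and then remain there. The token cannot stay on $W_k$ down to time $0$. So the tracing reaches a first epoch $s'\le s$ at which $x\le3n/8$. At that epoch $x>n/4$. The token has made at least $n/2$ left steps, so it is in plane $z'$. By (i), $\sigma_s(z')\ge\sigma_{s'}(z')\ge k$. $\square$

**Proof of Proposition 4.1.** The case $s=0$ follows from (2.1). Assume the statement at all epochs before $s$, and write $\sigma=\sigma_{s-1}(z)$.

A safe $\mathsf 0$-token on $S_k$ with $k\in[\sigma-4,\sigma]$ would have a safe ancestor on $S_k$ in the same plane. So these fields remain solid. Together with the definition of $\sigma_s$, this proves (c).

Consider a safe $\mathsf 1$-token of stage $k$ in plane $z$ at epoch $s$. It has a safe ancestor in the same plane, which either has stage $k$, or is on $W_{k-1}$ with $x\ge7n/8$. By (b) at epoch $s-1$, together with Lemma 4.2(ii) in the second case,
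$$
k\ge\sigma-7,\qquad \sigma_{s-1}(z')\ge k-1\quad\text{for all }z'\text{ near }z.\tag{4.3}
$$
If $\sigma_s(z)=\sigma$, this proves (b). In that case (d) is vacuous, and $\sigma_s(z)\le\sigma_s(z')+1$ for near planes by induction.

Suppose now that $\sigma_s(z)=\sigma+1$. In window $s$, the blocks meeting the line $x=n/2$ of plane $z$ form a thin path of $n/b\ge N$ cells, so one of these cells is free. As $S_{\sigma+1}$ is solid, it has a safe $\mathsf 1$-token there with $x=n/2$. By (4.3), $\sigma_s(z')\ge\sigma$ for all $z'$ near $z$. This completes (a).

Trace this token for $\min(N,s)$ windows. It moves by at most $NRb\le n/8$, so it meets no marker and keeps its stage. By (b), the phase of plane $z$ equals $\sigma$ at all these earlier epochs. If $s\le N$, then $\sigma=0$ and we have found a 1 of stage 1 at time $0$, contrary to (2.1). This proves (d).

For (b), it remains to exclude a safe $\mathsf 1$-token of stage $\sigma-7$ at epoch $s$. Trace it for $N$ windows. By (d), the phase equals $\sigma$ at epochs $s-N,\dots,s-1$, so by (b) the stage cannot drop. One of these windows is free. In it, $S_\sigma=1$ around the token by (4.2), and every update there sets the bits of stage $\sigma-7$ to $0$. But the token meets an update in that window, a contradiction. $\blacksquare$

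The clock also never stalls.

**Proposition 4.3.** *For all $z$ and all $s\le H$, we have $\sigma_s(z)\ge\lfloor s/N_1\rfloor$.*

*Proof.* Suppose that $\sigma_s\ge k$ in every plane but $\sigma_{s+N_1}(z)=k$. Then $S_{k+1}$ has a safe $\mathsf 0$-token in plane $z$ at epoch $s+N_1$. Steer it to the left for $N_1$ windows along the following route. Its first left step goes from $S_{k+1}(v)$ to $W_{k+1}(v-e)$. At the marker it passes from $W_{k+1}$ to $W_k$. At the next marker it passes to $S_k$, and it then stays on $S_k$.

The route takes at most $2n+1$ left steps and changes the plane by at most $2n$. By (a), the phases of the planes visited lie in $[k,k+4]$. So the moves listed above are valid, and $S_k$ is solid in these planes. At least $N_1/2$ of the windows are free, which allows at least $3bN_1/2=3n$ left steps. We therefore reach a safe $\mathsf 0$-token on $S_k$, a contradiction. The claim follows by induction on $k$. $\square$

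## 5. On finite and infinite arrays

For $r\ge0$, the *target in round $r$* at $(z,x,y)$ is $\xi_{rn}(z)$ for $A$ and $B$, and $\xi_{rn+x+1}(z)$ for $D$, where $0\le x<n$. An $X_r$-token is a field $X\in\{A,B,D\}$ that differs from this target. These are the tokens of type $\mathsf D$.

At an update of such a token, at least two arguments of the vote differ from the target. So we may always avoid any one chosen step among $0$, $-e$, and $-e+f$. For a token on $D$, a left step also includes a dictated displacement $u\in U$. With correct markers, the kind of the token changes only at a left step from $x=0$:

- $D_r$ becomes $A_r$.
- $A_r$ becomes $B_r$ if the gate of $A$ is open.
- $B_r$ becomes $D_{r-1}$ if the gate of $B$ is open. This will occur only for $r\ge1$.

Avoiding $-e+f$ keeps $y$ fixed. Avoiding $-e$ keeps $x+y$ fixed, so the corresponding sum of block coordinates drops by at most 1. Avoiding $0$ decreases $x$ by at least $3b$. Thus pattern $\mathsf D$ is available.

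We record two facts. First, by (4.1) and (4.2), a safe data token in window $s$ sees the gates as follows, where $\sigma$ is the phase of its plane at epoch $s-1$, taken modulo $q$:

- The gate of $A$ is open if $\sigma\in[3p,4p]$, and closed unless $\sigma\in[3p-2,4p+7]$.
- The gate of $B$ is open if $\sigma\in[p,2p]$, and closed unless $\sigma\in[p-2,2p+7]$.

Second, a token steered to the left for $N_1$ windows makes at least $3n$ left steps. In that time each phase changes by at most $N_1/N+1\le32R+1<p/2$, by Proposition 4.1(d).

**Proposition 5.1.** *Let $\mathcal I_r=[rq,\,rq+3p-3]$ and $\mathcal J_r=[rq-2p,\,rq+p-3]$. At an epoch $s\le H$, plane $z$ has no safe $A_r$-token if $\sigma_s(z)\in\mathcal I_r$, and no safe $B_r$-token if $\sigma_s(z)\in\mathcal J_r$.*

*Proof.* This holds at $s=0$. Take a counterexample with $s$ minimal, steer the token to the left, and write $\sigma=\sigma_{s-1}(z)$.

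Suppose it is an $A_r$-token. If $\sigma\in\mathcal I_r$, then by minimality its safe ancestor must be a $B_r$-token. So the gate of $A$ was open, and $\sigma\in[rq,rq+7]\subseteq\mathcal J_r$. This contradicts minimality.

If $\sigma\notin\mathcal I_r$, then $\sigma_s(z)=rq$ with $r\ge1$. Hence $s>N_1$, and at the preceding $N_1$ epochs the phase lies in $[rq-p/2,rq-1]\subseteq\mathcal J_r$. The gate of $A$ is open throughout. After at most $n$ left steps we obtain a safe $B_r$-token, again a contradiction.

Now suppose it is a $B_r$-token. If $\sigma\in\mathcal J_r$, then by minimality the token must pass through an open gate of $B$ in window $s$. This forces $\sigma\in[rq-2p,rq-2p+7]$. If $\sigma\notin\mathcal J_r$, then $\sigma=rq-2p-1$, and the gate of $B$ is open during the last $N_1$ windows.

In both cases $r\ge1$ and $s>N_1$. After at most $2n$ left steps, the token has become a $D_{r-1}$-token and then an $A_{r-1}$-token, in a plane within distance $n$ of $z$. By Proposition 4.1(a), the phase of that plane at the epoch reached lies in
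$$
[rq-5p/2-3,\ rq-2p+9]\subseteq\mathcal I_{r-1}.
$$
This contradicts minimality. $\square$

**Proof of Theorem 1.** The exceptional event is $\mathcal G^c$, whose probability is bounded in Proposition 3.2. For $t\in[(s-1)\tau,s\tau)$, write
$$
\sigma_{s-1}(z)=rq+\sigma',\qquad 0\le\sigma'<q,
$$
and put $r(z,t)=r$. Proposition 4.3 gives $r\ge\lfloor t/(q\tau N_1)\rfloor=\lfloor t/(2q\kappa n)\rfloor$, which is (i).

In window $s$, each row of blocks meeting plane $z$ is a thin path of at least $N$ cells. So all but a fraction $\gamma$ of the sites of the plane lie in free cells. Let $v$ be such a site.

If the output of $v$ at time $t$ is read from $A$, then $\sigma'\in[p/2-2,5p/2+7]$ by (4.1). So the gate of $A$ is closed and the phase lies in $\mathcal I_r$. An $A_r$-token at $v$ would trace back to a safe $A_r$-token at epoch $s-1$, contrary to Proposition 5.1. Hence the output is $\xi_{rn}(z)$.

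If the output is read from $B$, then $\sigma'<p/2$ or $\sigma'>5p/2$ by (4.2). So the gate of $B$ is closed, and the phase lies in $\mathcal J_r$ or $\mathcal J_{r+1}$, respectively. In the same way, the output is $\xi_{rn}(z)$ or $\xi_{(r+1)n}(z)$, respectively. This proves (ii).

Whenever $r$ takes a new value, $\sigma'=0$ for at least $N\tau\ge cn$ time units, by Proposition 4.1(d). This gives (iii). $\blacksquare$

**Proof of Theorem 3.** Fix $v=(z,x,y)$ and $t$, and take $T=t$. Almost surely, the state of $v$ at time $t$ depends on only finitely many sites. So it suffices to bound the failure probability by $\gamma+o(1)$ on the torus with $K=n\to\infty$, with the input copied on a growing box around $z$.

For large $n$ we have $N>H$. Then on $\mathcal G$ the phase is $0$ up to epoch $H$, by Proposition 4.1(d). By Proposition 5.1, there is no safe $A_0$-token.

Let $\omega$ be the cell of $v$ in window $H$. By Proposition 3.2(ii), with probability at least $1-\gamma-o(1)$, the event $\mathcal G$ holds and $\omega$ lies in no connected set of density at least $\delta$. By Proposition 3.2(i), every thin path starting at $\omega$, of any length, then has at least half of its cells free. In particular, $\omega$ is free.

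Suppose that $D(v)\ne\xi_{x+1}(z)$ at time $t$. This $D_0$-token has a safe ancestor at epoch $H-1$. Steer it to the left down to time $0$. At least $H/2-1$ of these windows are free, which allows at least $3b(H/2-1)\ge x+1$ left steps when $C$ is large. After $x+1$ left steps it is an $A_0$-token, a contradiction. $\blacksquare$

## 6. Concluding remarks and open problems

### 6.1. Computing in place on infinite planes

Lemma 4.2 uses the finiteness of the planes, since the two tokens must start within distance $n$ of each other. With infinite planes, an asynchronous simulation that stays in place would have to tolerate unbounded differences of simulated time within a plane. Our results do not address this situation. In particular, they do not decide whether the rule of [3] is stable.

**Question 6.1.** Is there an asynchronous rule on $\mathbb Z^3$ that, started from the plain repetition code, simulates a given one-dimensional automaton in place and in real time under adversarial faults?

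### 6.2. Two dimensions

We use two extra dimensions because each register must be a Toom memory while it waits. Reliable computation in the plane is possible with a hierarchy [5, 15], at a cost in time.

**Question 6.2.** Can an asynchronous noisy automaton in two dimensions simulate every one-dimensional automaton in real time with polylogarithmic redundancy?
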